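\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defprop}[theorem]{Definition/Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\h{\mathbf{H}}

\title{The generalised Lichnerowicz problem for\\ contact three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the closed three-manifolds that carry a contact structure and a non-injective uniformly quasiregular map preserving the orientation of the contact planes. They are the spherical space forms and the compact quotients of the Heisenberg group by CR isometries. When the fundamental group is infinite, every such map is quasiconformally conjugate to a Heisenberg similarity. The classification rests on an obstruction valid in every dimension $2n+1$: the Betti numbers of odd degree at most $n$ must be even, as on a Sasakian manifold. We also construct a uniformly quasiregular map of the standard CR three-sphere whose Julia set is the whole sphere.
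\end{abstract}

\section*{Introduction and statement of results}

A self-map of a manifold is uniformly quasiregular when all its iterates are quasiregular with a common bound on the distortion. Iwaniec and Martin \cite{IM} introduced these maps as higher dimensional counterparts of rational maps. Deciding which closed manifolds carry a non-injective one is known as the generalised Lichnerowicz problem \cite{MMP}. For orientable Riemannian three-manifolds it was solved by Kangaslampi \cite{Kl}: the manifold has to be finitely covered by $S^3$, $S^1\times S^2$ or the torus, and this is sufficient. In higher dimensions, cohomological obstructions were found by Kangasniemi and Pankka \cite{KP,Kn}.

In CR geometry, the Lichnerowicz problem for automorphisms was solved by Schoen \cite{Sc}, but much less is known about non-injective maps. Balogh, F\"assler and Peltonen \cite{BFP} constructed uniformly quasiregular maps on the CR sphere, and F\"assler, Lukyanenko and Peltonen \cite{FLP} did so on lens spaces. Both constructions use a conformal trap and give Cantor Julia sets. The second paper asks which sub-Riemannian manifolds are related by non-constant quasiregular maps, and whether there is a cohomological obstruction \cite[Question 2.19]{FLP}. For maps defined on the Heisenberg group, an obstruction involving the growth of the fundamental group is proved in \cite{FLT}. As far as we know, the contact manifolds carrying uniformly quasiregular maps have not been classified in any dimension. We give the classification, up to diffeomorphism, in dimension three.

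Let us fix the setting. A \emph{contact manifold} is a connected manifold $M$ of dimension $2n+1$ with a contact form $\theta$. We choose on $\xi=\ker\theta$ a smooth complex structure $J_0$ which is \emph{compatible}, meaning that $d\theta(\cdot,J_0\cdot)$ is a scalar product. This gives a Carnot--Carath\'eodory distance of Hausdorff dimension $Q=2n+2$. The orientation and the measure are those of $\theta\wedge(d\theta)^n$.

Let $f$ be a continuous map between two such manifolds, in the horizontal Sobolev class $W^{1,p}_{loc}$ for some $p>Q$. Then $f$ is Pansu differentiable almost everywhere, and its horizontal differential $D_Hf:\xi_x\to\xi_{f(x)}$ multiplies $d\theta$ by a number $\lambda_f(x)$. We call $f$ \emph{$K$-quasiregular} if it is not constant and
\begin{equation}\label{eq:qr}
\|D_Hf\|^2\le K\lambda_f\quad\text{almost everywhere.}
\end{equation}
Allowing $p=Q$ gives the same maps, by higher integrability \cite{HH,Da}. A self-map is \emph{uniformly quasiregular} if all its iterates are $K$-quasiregular for one $K$. On a closed manifold, this property does not depend on $J_0$.

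There are two models in dimension three. The first is the sphere $S^3\subset\C^2$ with $\theta=\Im(\overline w_1dw_1+\overline w_2dw_2)$. The second is the Heisenberg group $\h=\C\times\R$, with
\[
(z,t)(z',t')=\bigl(z+z',\,t+t'+2\Im(z\overline{z'})\bigr),\qquad \theta=dt+2\Im(\overline z\,dz).
\]
Left translations and the rotations $(z,t)\mapsto(\zeta z,t)$, $|\zeta|=1$, generate its group $\h\rtimes U(1)$ of CR isometries. A \emph{similarity of ratio $s$} is the composition of a CR isometry with the dilation $\delta_s(z,t)=(sz,s^2t)$.

Our main result (Corollary \ref{cor:main}) is that \emph{a closed three-manifold carries a contact form and a non-injective uniformly quasiregular map if and only if it is diffeomorphic to a quotient of $S^3$ by a subgroup of $U(2)$, or of $\h$ by a subgroup of $\h\rtimes U(1)$}, the subgroup being discrete and acting freely. If the fundamental group is infinite, we also classify the maps: whatever the contact structure, they are quasiconformally conjugate to maps induced by similarities (Theorem \ref{thm:rigid}). So the Riemannian and the contact lists have only the spherical manifolds in common. On $S^3$, we obtain in addition a map of Latt\`es type, whose Julia set is the whole sphere (Theorem \ref{thm:lattes}).

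The examples on spherical manifolds come from lifting maps of surfaces with constant Jacobian to circle bundles. The obstruction comes from a bounded measurable complex structure $J$ on $\xi$ preserved by the map. Nothing is known a priori about its regularity, and it has no reason to send closed forms to closed forms. However, we show that every form with a relatively compact orbit under the normalised pull-back is closed, and that each cohomology class contains exactly one such form. This description of cohomology involves no derivative of the forms, so it is preserved by $J$. It follows, in all dimensions, that $b_k(M)$ is even for odd $k\le n$ (Theorem \ref{thm:parity}).

One convention deserves attention. Inequality \eqref{eq:qr} includes the sign condition $\lambda_f\ge0$. In dimension three, it says that $f$ solves a Beltrami equation with coefficient bounded by a constant less than $1$, as the orientation preserving maps of Kor\'anyi and Reimann do \cite{KR}. The definition in \cite{HH,Da} is $\|D_Hf\|^Q\le K'\lambda_f^{n+1}$. For even $n$, it is equivalent to ours. For odd $n$, our obstructions apply to such a map whenever $\lambda_f$ has constant sign, since one may pass to $f^2$. We make no claim about maps for which $\lambda_f$ changes sign.

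Section 1 translates the iteration of a map into the iteration of an isometry on spaces of differential forms. Section 2 contains the constructions. In Section 3, we prove the obstruction, deduce the classification and end with examples.

\section{The iteration problem and its counterpart on differential forms}

\subsection{Invariant complex structure}

In Darboux charts, a quasiregular map is a mapping with bounded distortion between domains of a Heisenberg group. The following properties are therefore known \cite{HH,Da}.

\begin{proposition}\label{prop:basic}
A quasiregular map $f$ is open, discrete and sense-preserving, and $\lambda_f>0$ almost everywhere. If $f:M\to M'$ with $M$ and $M'$ closed, then for every measurable $u\ge0$,
\begin{equation}\label{eq:change}
\int_M(u\circ f)\,\lambda_f^{n+1}=\deg f\int_{M'}u.
\end{equation}
\end{proposition}

In particular, a quasiregular map between closed manifolds has positive degree, and it is a homeomorphism exactly when the degree is $1$. Preimages of null sets are null, so the chain rule holds almost everywhere for the iterates of a uniformly quasiregular map.

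The next statement goes back to Tukia \cite{Tu} for groups; see \cite{IM} for uniformly quasiregular maps and \cite{FLP} for the sub-Riemannian case. We give the proof in the form we need.

\begin{defprop}[\textbf{Invariant structure}]\label{prop:J}
Let $f$ be uniformly quasiregular on a closed contact manifold. There is a measurable compatible complex structure $J$ on $\xi$, whose scalar product is uniformly comparable to that of $J_0$, such that
\[
D_Hf\circ J=J\circ D_Hf\quad\text{almost everywhere.}
\]
We call any such $J$ an invariant structure.
\end{defprop}

\begin{proof}
The compatible structures on $\xi_x$ form a symmetric space $\mathcal S_x\simeq Sp(2n,\R)/U(n)$ of non-positive curvature. A linear map multiplying $d\theta$ by a positive number induces an isometry between these spaces. By \eqref{eq:qr}, for almost every $x$ the points
\[
J_m(x)=(D_Hf^m)^{-1}J_0(f^m(x))\,D_Hf^m,\qquad m\ge0,
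\]
lie within a distance $R=R(n,K)$ of $J_0(x)$. The function $\limsup_m\operatorname{dist}(\cdot,J_m(x))^2$ is continuous and uniformly convex on $\mathcal S_x$. Its unique minimum point $J(x)$ depends measurably on $x$ and lies within $2R$ of $J_0(x)$. Finally, $D_Hf(x)$ sends $J_{m+1}(x)$ to $J_m(f(x))$ for all $m$, so it sends $J(x)$ to $J(f(x))$.
\end{proof}

\subsection{Rumin forms and their pull-back}

Let $M$ be a closed contact manifold. Rumin's bundles are
\begin{align*}
E^k&=\Lambda^k\xi^*/(d\theta\wedge\Lambda^{k-2}\xi^*)&&\text{for }0\le k\le n,\\
E^k&=\{\theta\wedge\alpha\ :\ \alpha\in\Lambda^{k-1}\xi^*,\ d\theta|_\xi\wedge\alpha=0\}&&\text{for }n<k\le2n+1.
\end{align*}
Their smooth sections form a complex, with differential $d_c$, which is invariant under contact diffeomorphisms and computes $H^*(M;\R)$ \cite{Ru}. Put $k^*=2n+1-k$. The wedge product is a non-degenerate pairing of $E^k$ with $E^{k^*}$, and we write $\langle\eta,\beta\rangle=\int_M\eta\wedge\beta$. One has $\langle d_c\phi,\beta\rangle=\pm\langle\phi,d_c\beta\rangle$, and the induced pairing in cohomology is non-degenerate.

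The \emph{weight} of $E^k$ is $w_k=k$ for $k\le n$, and $w_k=k+1$ for $k>n$. Thus $w_k$ is strictly increasing and $w_k+w_{k^*}=Q$. For $1\le k\le2n$, we denote by $\mathcal L^k$ the space of sections of $E^k$ of class $L^{Q/w_k}$. The exponent lies in $(1,\infty)$, and the dual of $\mathcal L^k$ is $\mathcal L^{k^*}$.

\begin{definition}[\textbf{Closed and exact forms}]
We denote by $\mathcal Z^k$ the space of $\eta\in\mathcal L^k$ such that $\langle\eta,\beta\rangle=0$ for all smooth exact $\beta$. Such an $\eta$ defines a linear form on $H^{k^*}(M;\R)$, hence a class $[\eta]\in H^k(M;\R)$. We denote by $\mathcal B^k\subset\mathcal Z^k$ the kernel of $\eta\mapsto[\eta]$.
\end{definition}

\begin{lemma}\label{lem:density}
Smooth closed forms are dense in $\mathcal Z^k$, and smooth exact forms are dense in $\mathcal B^k$. In particular, the annihilator of $\mathcal B^k$ is $\mathcal Z^{k^*}$.
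\end{lemma}

\begin{proof}
We use de Rham's regularisation, with contact flows. Choose contact vector fields $X_1,\dots,X_N$ spanning every tangent space, and let $\varphi_\tau=\exp(\tau_1X_1)\circ\dots\circ\exp(\tau_NX_N)$. For a smooth approximate identity $\rho_\varepsilon$ on $\R^N$, with support shrinking to $0$, set
\[
\eta_\varepsilon=\int_{\R^N}\varphi_\tau^*\eta\ \rho_\varepsilon(\tau)\,d\tau.
\]
Since $\tau\mapsto\varphi_\tau(x)$ is a submersion near $0$, this operator has a smooth kernel for small $\varepsilon$. So $\eta_\varepsilon$ is smooth, and $\eta_\varepsilon\to\eta$ in $\mathcal L^k$. If $\beta$ is smooth and closed, then $(\varphi_\tau^{-1})^*\beta-\beta$ is exact. For $\eta\in\mathcal Z^k$, this gives $\langle\eta_\varepsilon,\beta\rangle=\langle\eta,\beta\rangle$. Hence $\eta_\varepsilon$ is closed and has the same class as $\eta$.
\end{proof}

The \emph{Pansu pull-back} $f^*$ of sections of $E^k$ is defined almost everywhere by letting $D_Hf$ act on $\xi^*$ and by setting $f^*\theta=\lambda_f\theta$. We shall use the following theorem of Kleiner, M\"uller and Xie \cite[Theorem 1.5]{KMX}. See \cite{PT} for its use in constructing quasiconformal invariants from the spaces $\mathcal L^k$.

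\begin{theorem}\label{thm:KMX}
Let $f:M\to M$ be of class $W^{1,p}$ with $p>Q$. For every smooth Rumin form $\phi$, one has $f^*d_c\phi=d_cf^*\phi$ in the sense of distributions.
\end{theorem}

\begin{notation}\label{not:P}
Let $f:M\to M$ be uniformly quasiregular of degree $d\ge2$, and let $J$ be an invariant structure. For $k\le n$, we give $E^k$ the Euclidean norm induced by $J$, and $E^{k^*}$ the dual norm. The spaces $\mathcal L^k$ and $\mathcal L^{k^*}$ are then uniformly convex and isometrically dual to each other. We set
\[
s=d^{1/Q}>1,\qquad P\eta=s^{-w_k}f^*\eta\quad\text{for }\eta\in\mathcal L^k.
\]
\end{notation}

\begin{proposition}\label{prop:P}
For $1\le k\le2n$, the following hold.
\begin{enumerate}
\item[1)] $P$ preserves the norm of $\mathcal L^k$, and $\langle P\eta,P\beta\rangle=\langle\eta,\beta\rangle$ for $\eta\in\mathcal L^k$, $\beta\in\mathcal L^{k^*}$.
\item[2)] $P\mathcal Z^k\subset\mathcal Z^k$ and $P\mathcal B^k\subset\mathcal B^k$.
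\item[3)] If $\eta\in\mathcal B^k$, then $P^m\eta$ tends weakly to $0$ as $m\to\infty$.
\item[4)] The map induced by $sP$ on $H^1(M;\R)$ is the usual action of $f$ in cohomology.
\end{enumerate}
\end{proposition}

\begin{proof}
1) With respect to $J$, the map $D_Hf$ is $\sqrt{\lambda_f}$ times a unitary map. Therefore
\[
|f^*\eta|^{Q/w_k}=\lambda_f^{n+1}\,|\eta|^{Q/w_k}\circ f.
\]
By \eqref{eq:change}, $\|f^*\eta\|=s^{w_k}\|\eta\|$. Since $f^*\eta\wedge f^*\beta=f^*(\eta\wedge\beta)$, the same formula gives $\langle f^*\eta,f^*\beta\rangle=d\langle\eta,\beta\rangle$, and $d=s^{w_k+w_{k^*}}$.

2) By Theorem \ref{thm:KMX}, $P$ sends smooth closed forms into $\mathcal Z^k$ and smooth exact forms into $\mathcal B^k$. We conclude by Lemma \ref{lem:density}.

3) By 1) and Lemma \ref{lem:density}, it is enough to take $\eta=d_c\phi$ with $\phi$ smooth, and to test against a smooth form $\beta$. Theorem \ref{thm:KMX}, applied to $f^m$, gives
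\[
|\langle P^m\eta,\beta\rangle|=s^{-mw_k}\,|\langle(f^m)^*\phi,d_c\beta\rangle|\le C(\phi,\beta)\,s^{m(w_{k-1}-w_k)}.
\]
Here we used 1) in degree $k-1$ if $k\ge2$, and the boundedness of $\phi$ if $k=1$. The right-hand side tends to $0$.

4) Let $\alpha$ be a smooth closed $1$-form and $f_0$ a smooth map uniformly close to $f$. Let $v(x)$ be the integral of $\alpha$ along a short path from $f_0(x)$ to $f(x)$. Locally, $\alpha=du$ and $v=u\circ f-u\circ f_0$. So $f^*(\alpha|_\xi)-(f_0^*\alpha)|_\xi=d_cv$ as distributions, and this difference lies in $\mathcal B^1$. As $f_0$ is homotopic to $f$, the claim follows.
\end{proof}

\section{Construction of uniformly quasiregular maps in dimension three}

\subsection{Quotients of the Heisenberg group}

The following is an explicit form, for $\h$, of the existence of expanding maps on infranilmanifolds of step two \cite{ES,LL}. We allow torsion, which will be needed for the sphere.

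\begin{lemma}\label{lem:dil}
Let $\Gamma\subset\h\rtimes U(1)$ be discrete and cocompact. After conjugating $\Gamma$ by a left translation, there is an integer $q\ge3$ such that $\delta_q\Gamma\delta_q^{-1}\subset\Gamma$.
\end{lemma}

\begin{proof}
By Auslander's theorem (see \cite[Chapter 2]{De}), $\Gamma_0=\Gamma\cap\h$ is a lattice of finite index $m$ in $\Gamma$. The group $\Gamma/\Gamma_0\subset U(1)$ is cyclic. Write $\{0\}\times\ell\Z$ for the centre of $\Gamma_0$. The commutator of $(z,t)$ and $(z',t')$ is $(0,4\Im(z\overline{z'}))$. So, for two elements of $\Gamma_0$, the term $2\Im(z\overline{z'})$ in the group law belongs to $\frac\ell2\Z$.

We first arrange that $2mt\in\ell\Z$ for all $(z,t)\in\Gamma_0$. If $m=1$, conjugation by $(a,0)$ adds $4\Im(a\overline z)$ to $t$. We choose $a$ so that two generators of $\Gamma_0$ modulo its centre have $t=0$, which suffices. If $m>1$, a generator of $\Gamma/\Gamma_0$ projects to a rotation of $\C$. After a conjugation, it is $\rho(z,t)=(\zeta z,t+b)$, with $\zeta$ of order $m$ and $mb\in\ell\Z$. For $(z,t)\in\Gamma_0$, the conjugates $(\zeta^jz,t)$, $0\le j<m$, lie in $\Gamma_0$. Their product is central, with last coordinate in $mt+\frac\ell2\Z$. Again $2mt\in\ell\Z$.

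Take $q=2m+1$. Then $\delta_q(z,t)=(z,t)^q\,(0,q(q-1)t)$ belongs to $\Gamma_0$ whenever $(z,t)$ does. If $m>1$, we also have $\delta_q\rho\delta_q^{-1}=\rho\cdot(0,(q^2-1)b)\in\Gamma$.
\end{proof}

\begin{corollary}\label{cor:nil}
If moreover $\Gamma$ acts freely, then $\Gamma\backslash\h$ carries a covering map of degree $q^4$ all of whose iterates are $1$-quasiregular.
\end{corollary}

\begin{proof}
The dilation $\delta_q$ descends to the quotient and multiplies the volume by $q^4$.
\end{proof}

\subsection{Lifts and a map of Latt\`es type on the sphere}

Let $N$ be $\h$ or $S^3$. Let $\Pi:N\to\Sigma$ be, respectively, the projection $(z,t)\mapsto z$ onto $\C$ or the Hopf fibration onto $S^2$. In both cases $d\theta=\Pi^*\sigma$, where $\sigma$ is a constant multiple of the area form. In the rest of Section 2, the word Lipschitz refers to Riemannian metrics. The lifting below is classical between Heisenberg groups \cite{CT,BHT}.

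\begin{defprop}[\textbf{Lift}]\label{prop:lift}
Let $p:\Sigma\to S^2$ be Lipschitz, with $p^*\sigma=c\sigma$ almost everywhere for a constant $c>0$. There is a locally Lipschitz map $h:N\to S^3$ such that
\[
\Pi\circ h=p\circ\Pi,\qquad h^*\theta=c\theta\ \text{ almost everywhere.}
\]
It is quasiregular, and unique up to multiplication by a constant of modulus one. We call it a lift of $p$.
\end{defprop}

\begin{proof}
Let $e$ be a smooth local section of the Hopf fibration. Locally, we look for $h=e^{iu}\cdot(e\circ p\circ\Pi)$. The condition on $h^*\theta$ becomes
\[
du=c\theta-(e\circ p\circ\Pi)^*\theta.
\]
The right-hand side is locally bounded. It is closed as a distribution, because pull-back by a Lipschitz map commutes with $d$. So there are local Lipschitz solutions, unique up to additive constants. Since $N$ is simply connected, the local lifts continue to a global one. The horizontal differential of $h$ projects to $Dp$, so it is bounded and $\lambda_h=c$.
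\end{proof}

The local formula also shows that $h$ intertwines the Reeb flows, with speed $c$. Moreover, $h$ is locally bi-Lipschitz, or a smooth local diffeomorphism, above any open set where $p$ is so.

\begin{lemma}\label{lem:fold}
Let $W$ be either the group generated by the reflections in the sides of a square of $\C$, or a non-trivial finite reflection group of $S^2$. Let $W^+$ be its orientation preserving subgroup. There is a Lipschitz map $p$ of $\Sigma$ onto $S^2$, with constant positive Jacobian, whose fibres are the orbits of $W^+$. It is locally bi-Lipschitz, with a uniform constant, away from the vertices of the chambers. It is a smooth local diffeomorphism outside a locally finite union of geodesic arcs.
\end{lemma}

\begin{proof}
Let $\Delta$ be a chamber. Around an interior point, take polar coordinates $(r,\phi)$ in which the area form is $r\,dr\wedge d\phi$. On the unit sphere, $r$ is the chordal distance to that point. Then $\Delta=\{r\le R(\phi)\}$, with $R$ positive, continuous and piecewise smooth. In coordinates of the same kind, a hemisphere is $\{r\le\sqrt2\}$. The map
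\[
(r,\phi)\longmapsto\left(\frac{\sqrt2\,r}{R(\phi)},\ \frac{2\pi\int_0^\phi R^2}{\int_0^{2\pi}R^2}\right)
\]
is a bi-Lipschitz homeomorphism from $\Delta$ onto the hemisphere, with constant positive Jacobian. Extend it to $\Sigma$ by letting each reflection of $W$ correspond to the reflection in the equator. The extension has all the stated properties.
\end{proof}

Recall that the Julia set of $f$ consists of the points having no neighbourhood on which the iterates form a normal family. The next construction follows the scheme used by Mayer \cite{Ma} on Riemannian spheres. A related link between Latt\`es maps and the CR sphere appears in \cite{BL}.

\begin{theorem}\label{thm:lattes}
The standard CR sphere $S^3$ carries a non-injective uniformly quasiregular map whose Julia set is $S^3$.
\end{theorem}

\begin{proof}
Let $p:\C\to S^2$ be the map of Lemma \ref{lem:fold} for a square, and let $h:\h\to S^3$ be a lift. It is onto, and $h(z,t+\tau)=e^{ic\tau}h(z,t)$. Let $\Gamma$ be the group of those $\gamma\in\h\rtimes U(1)$ which project to an element of $W^+$ and satisfy $h\circ\gamma=h$.

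If $\gamma\in\h\rtimes U(1)$ projects to an element of $W^+$, then $h\circ\gamma$ is also a lift of $p$. By uniqueness, $\gamma$ belongs to $\Gamma$ after composition with a vertical translation. Thus $\Gamma$ projects onto $W^+$, with kernel $\{0\}\times\frac{2\pi}c\Z$, and it is discrete and cocompact. If $h(x)=h(y)$, then $\Pi(x)$ and $\Pi(y)$ lie in one orbit of $W^+$, so some $\gamma$ as above sends $x$ to $y$. The lifts $h\circ\gamma$ and $h$ agree at $x$, hence $\gamma\in\Gamma$. Therefore $h$ induces a homeomorphism from $\Gamma\backslash\h$ onto $S^3$.

After precomposing $h$ with a left translation, Lemma \ref{lem:dil} gives a continuous map $f:S^3\to S^3$ such that
\[
f^m\circ h=h\circ\delta_{q^m}\qquad\text{for all }m\ge1.
\]
Outside four Hopf circles, $h$ has Lipschitz local inverses. There, $f^m$ is locally Lipschitz and satisfies
\[
(f^m)^*\theta=q^{2m}\theta,\qquad\|D_Hf^m\|\le Cq^m,
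\]
where $C$ depends only on $p$. We also have $f^m(e^{i\tau}w)=e^{iq^{2m}\tau}f^m(w)$, so the full derivative of $f^m$ is bounded off the four circles. Being continuous, $f^m$ is Lipschitz on $S^3$. It is thus $C^2$-quasiregular, and $\deg f=q^4$ by \eqref{eq:change}.

Let $U\subset S^3$ be open and non-empty. For large $m$, the set $\delta_{q^m}(h^{-1}(U))$ contains a fundamental domain of $\Gamma$, so $f^m(U)=S^3$. Hence no subsequence of the iterates is equicontinuous at any point.
\end{proof}

\subsection{Quotients of the sphere}

We combine the lifts with the conformal trap of \cite{IM}. This method was used for Riemannian space forms in \cite{Pe}, and for CR spheres and lens spaces in \cite{BFP,FLP}.

\begin{proposition}\label{prop:sph}
Let $G\subset U(2)$ be a finite group acting freely on $S^3$. Then $M=G\backslash S^3$ carries a non-injective uniformly quasiregular map.
\end{proposition}

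\begin{proof}
Let $\pi:S^3\to M$ be the covering. We first construct a quasiregular map $g$ in the other direction. The image of $G$ in $SO(3)$, like every finite rotation group, is of the form $W^+$. Let $h:S^3\to S^3$ be a lift of the corresponding map of Lemma \ref{lem:fold}. By uniqueness, $h\circ\gamma=\chi(\gamma)h$ for a character $\chi$ of $G$. For $m=2|G|$, the map
\[
T(r_1e^{i\phi_1},r_2e^{i\phi_2})=(r_1e^{im\phi_1},r_2e^{im\phi_2})
\]
is Lipschitz, with $T^*\theta=m\theta$ and $T(\zeta w)=\zeta^mT(w)$ for $|\zeta|=1$. So $T\circ h=g\circ\pi$ for a Lipschitz quasiregular map $g:M\to S^3$. It is a smooth local contact diffeomorphism outside a closed null set $S$.

Since $\deg(g\circ\pi)>1$, we can choose $y\in S^3$ with $y\notin g(S)$, $\pi(y)\notin S$ and $g(\pi(y))\ne y$. We now make $g$ a CR map near each point $x$ of the finite set $g^{-1}(y)\cup\{\pi(y)\}$. Take a germ of CR isomorphism $\kappa$ with $\kappa(x)=g(x)$, and write the germ $\psi=g^{-1}\circ\kappa$ in Heisenberg coordinates centred at $x$. As $\psi$ is contact, the family $\delta_\varepsilon^{-1}\circ\psi\circ\delta_\varepsilon$ extends smoothly to $\varepsilon=0$. Its limit is an automorphism $(z,t)\mapsto(Lz,t\det L)$ with $\det L>0$. So $\psi$ is joined to the identity by a path of contact germs fixing $x$. Cutting off the contact Hamiltonian of this path, we extend $\psi$ to a contact diffeomorphism of $M$ supported in a small neighbourhood of $x$. We replace $g$ by $g\circ\psi$, and do this for each $x$. Neither $g^{-1}(y)$ nor $g(\pi(y))$ changes.

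Take a small closed Kor\'anyi ball $B$ centred at $y$, such that $g$ is CR near $g^{-1}(B)$ and near $Z=\pi(B)$, and $g(Z)\cap B=\emptyset$. Let $\iota$ be the Kor\'anyi inversion in $\partial B$. It is a CR automorphism of $S^3$ exchanging the interior and the exterior of $B$. Set
\[
f=\pi\circ\iota\circ g.
\]
This map has degree greater than $1$ and is CR near $g^{-1}(B)\cup Z$. Every point outside $g^{-1}(B)$ is sent into $Z$, and in particular $f(Z)\subset Z$. So an orbit contains at most one point near which $f$ is not CR. The iterates are Lipschitz, and by the chain rule their distortion is at most that of $g$.
\end{proof}

\section{Obstructions and classification}

\subsection{Conditions for the existence of a map}

Here the dimension $2n+1$ is arbitrary, and we keep Notation \ref{not:P}. This subsection is devoted to the following.

\begin{theorem}\label{thm:parity}
Let $M$ be a closed contact manifold of dimension $2n+1$ carrying a non-injective uniformly quasiregular map. Then $b_k(M)$ is even for every odd $k\le n$.
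\end{theorem}

We give $H^k(M;\R)=\mathcal Z^k/\mathcal B^k$ the quotient norm, and we denote by $\overline P$ the map induced on it by $P$. By uniform convexity, each class $a$ has a unique representative $\omega_a$ of least norm, and every minimising sequence converges to $\omega_a$. The map $a\mapsto\omega_a$ is continuous. Indeed, let $e$ be a linear section of $\mathcal Z^k\to H^k(M;\R)$. If $a_j\to a$, then $\omega_{a_j}+e(a-a_j)$ is a minimising sequence for $a$.

The first step is the contact analogue of a theorem of Kangasniemi and Pankka \cite{KP}.

\begin{lemma}\label{lem:isom}
The map $\overline P$ is an isometry of $H^k(M;\R)$, and $P\omega_a=\omega_{\overline Pa}$.
\end{lemma}

\begin{proof}
We have $\|\overline Pa\|\le\|P\omega_a\|=\|a\|$. By the Hahn--Banach theorem and Lemma \ref{lem:density}, there is $\beta\in\mathcal Z^{k^*}$ with $\|\beta\|\le1$ and $\langle\omega_a,\beta\rangle=\|a\|$. Then $P\beta$ has norm at most $1$ and belongs to $\mathcal Z^{k^*}$, so it annihilates $\mathcal B^k$. Hence
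\[
\|\overline Pa\|\ge\langle P\omega_a,P\beta\rangle=\|a\|.
\]
In particular, $P\omega_a$ has least norm in its class.
\end{proof}

In the Riemannian setting, Kangasniemi \cite{Kn} proved that the minimisers form a linear space. We need a description of this space that makes no reference to closedness.

\begin{proposition}\label{prop:compact}
Let $\mathcal H^k$ be the set of $\eta\in\mathcal L^k$ whose orbit $\{P^m\eta\}_{m\ge0}$ is relatively compact for the norm topology. Then $\mathcal H^k$ is a linear subspace of $\mathcal Z^k$, it consists exactly of the forms $\omega_a$, and $\eta\mapsto[\eta]$ is an isomorphism from $\mathcal H^k$ onto $H^k(M;\R)$.
\end{proposition}

\begin{proof}
It is clear that $\mathcal H^k$ is a linear subspace of $\mathcal L^k$. Let $\eta\in\mathcal H^k$, and let $\beta$ be a smooth exact form of degree $k^*$. By Proposition \ref{prop:P},
\[
\langle\eta,\beta\rangle=\langle P^m\eta,P^m\beta\rangle
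\]
for all $m$, and the bounded sequence $P^m\beta$ tends weakly to $0$. Along a subsequence, $P^m\eta$ converges in norm, so the right-hand side tends to $0$. Thus $\eta\in\mathcal Z^k$.

If moreover $[\eta]=0$, then $P^m\eta$ tends weakly to $0$, again by Proposition \ref{prop:P}. A subsequence then tends to $0$ in norm. Since $\|P^m\eta\|=\|\eta\|$, we get $\eta=0$.

Finally, by Lemma \ref{lem:isom}, the orbit of $\omega_a$ is contained in $\{\omega_b:\|b\|=\|a\|\}$. This set is compact, as a continuous image of a finite dimensional sphere. So $\omega_a\in\mathcal H^k$ for every $a$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
Let $1\le k\le n$. Since $J$ preserves $d\theta|_\xi$, the formula
\[
(I\eta)(v_1,\dots,v_k)=\eta(Jv_1,\dots,Jv_k)
\]
defines an isometry $I$ of $\mathcal L^k$, with $I^2=(-1)^k$. It commutes with $P$, because $J$ is invariant. So it preserves relative compactness of orbits, that is, $I\mathcal H^k=\mathcal H^k$. For odd $k$, the operator $I$ is therefore a complex structure on $\mathcal H^k\simeq H^k(M;\R)$.
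\end{proof}

\begin{corollary}\label{cor:virtual}
Under the hypothesis of Theorem \ref{thm:parity}, the supremum $vb_1(M)$ of the first Betti numbers of the connected finite covers of $M$ is an even integer, at most $Q$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:isom} and Proposition \ref{prop:P}, the determinant of $f$ on $H^1(M;\R)$ has modulus $d^{b_1(M)/Q}$. This number is the index of the image of $f_*$ in $H_1(M;\Z)$ modulo torsion. It is at most the index of $f_*\pi_1(M)$ in $\pi_1(M)$, which divides $d$. Hence $b_1(M)\le Q$.

Let $\Gamma_j$ be the intersection of the subgroups of $\pi_1(M)$ of index at most $j$. It has finite index, and every endomorphism of $\pi_1(M)$ sends it into itself. So $f$ lifts to a uniformly quasiregular self-map of degree $d$ of the corresponding cover $M_j$. Thus $b_1(M_j)$ is even and at most $Q$. Every finite cover of $M$ is covered by some $M_j$, and $b_1$ does not decrease under finite covers.
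\end{proof}

\subsection{Uniqueness of the construction in dimension three}

We now show that, for infinite fundamental groups, similarities are the only source of examples.

\begin{theorem}\label{thm:rigid}
Let $M$ be a closed contact three-manifold with infinite fundamental group, and let $f:M\to M$ be uniformly quasiregular of degree $d\ge2$. Then there are a discrete cocompact group $\Gamma\subset\h\rtimes U(1)$ acting freely, a similarity $A$ of ratio $d^{1/4}$ with $A\Gamma A^{-1}\subset\Gamma$, and a homeomorphism $M\to\Gamma\backslash\h$ conjugating $f$ to the map induced by $A$. This homeomorphism lifts to a quasisymmetric map between the universal covers, so it is quasiconformal in the metric sense.
\end{theorem}

We state the classification before proving the theorem.

\begin{corollary}\label{cor:main}
A closed connected three-manifold carries a contact form and a non-injective uniformly quasiregular map if and only if it is diffeomorphic to $G\backslash S^3$ with $G\subset U(2)$, or to $\Gamma\backslash\h$ with $\Gamma\subset\h\rtimes U(1)$, the group being discrete and acting freely.
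\end{corollary}

\begin{proof}
Existence is given by Corollary \ref{cor:nil} and Proposition \ref{prop:sph}. Conversely, if the fundamental group is finite, the manifold is a spherical space form by Perelman's theorem. Every such space form is diffeomorphic to a quotient by a subgroup of $U(2)$ \cite[\S4]{Sco}. Otherwise, Theorem \ref{thm:rigid} applies.
\end{proof}

The proof of Theorem \ref{thm:rigid} has three steps. We identify $f$ up to homotopy, we control its iterates on the universal cover $\widetilde M$, and we construct the conjugacy. Fix a lift $F:\widetilde M\to\widetilde M$ of $f$. Let $\Gamma$ be the deck group, and define $f_*:\Gamma\to\Gamma$ by $F\circ\gamma=f_*(\gamma)\circ F$.

\begin{proposition}\label{prop:homotopy}
One can realise $\Gamma$ as a discrete cocompact subgroup of $\h\rtimes U(1)$, so that there are an equivariant diffeomorphism $h_0:\widetilde M\to\h$ and a similarity $A$ of ratio $s=d^{1/4}$ with $f_*(\gamma)=A\gamma A^{-1}$. Moreover, $F$ is a homeomorphism.
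\end{proposition}

\begin{proof}
By geometrisation and Agol's theorem \cite{Ag}, the value of $vb_1$ on closed orientable three-manifolds is as follows (see \cite{AFW}):
\[
\begin{array}{c|c|c|c|c|c}
\text{geometry}&S^3&S^2\times\R\text{ or Sol}&\text{Nil}&\R^3&\text{all other manifolds}\\\hline
vb_1&0&1&2&3&\infty
\end{array}
\]
By Corollary \ref{cor:virtual}, $M$ is a Nil manifold. So we may assume that $\Gamma\subset\h\rtimes\Phi$, where $\Phi\subset\operatorname{Aut}(\h)$ is the finite image of $\Gamma$, and that there is an equivariant diffeomorphism $h_0$. The subgroup $\Gamma_0=\Gamma\cap\h$ is a lattice.

The image of $f_*$ has finite index, so it has the same Hirsch length as $\Gamma$. The kernel is therefore finite, and it is trivial because $\Gamma$ is torsion-free. Every isomorphism between almost-crystallographic groups is a conjugation by an affine map \cite[Chapter 2]{De}. Hence $f_*(\gamma)=A\gamma A^{-1}$ for some $A\in\h\rtimes\operatorname{Aut}(\h)$. The automorphism part $A_0$ of $A$ normalises $\Phi$.

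The map $f$ lifts to a map from $M$ to its cover $f_*(\Gamma)\backslash\widetilde M$. As $M$ is aspherical, this lift is a homotopy equivalence. It is quasiregular, so it has degree $1$ and is a homeomorphism. Therefore $F$ is a homeomorphism.

Let $V\simeq\R^2$ be the quotient of $\h$ by its centre, and let $L$ be the action of $A_0$ on $V$. Since $f_*(\Gamma_0)\subset\Gamma_0$, the map $F$ descends to a uniformly quasiregular self-map of degree $d$ of $M_0=\Gamma_0\backslash\widetilde M$. It acts on $H^1(M_0;\R)=V^*$ by the transpose of $L$. On $M_0$, use an invariant structure lifted from $M$. The deck transformations of $M_0\to M$ are then isometries of $\mathcal L^1$ which commute with $I$ and permute the minimisers $\omega_a$. By Proposition \ref{prop:compact}, $I$ induces a complex structure on $V$ commuting with both $\Phi$ and $L$. Thus $\Phi$ acts on $V$ by rotations and, by Lemma \ref{lem:isom}, $L$ is $s$ times a rotation.

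It remains to choose the horizontal plane. The complements of the centre in the Lie algebra of $\h$ form an affine space modelled on $V^*$. The finite group $\Phi$ fixes a non-empty affine subspace, which $A_0$ preserves. The linear part of the action of $A_0$ is $u\mapsto(\det L)\,u\circ L^{-1}$, whose eigenvalues have modulus $s\ne1$. So some complement is fixed by both $\Phi$ and $A_0$. Conjugate by an automorphism of $\h$ sending this complement, with its complex structure, to $\C\times\{0\}$. Then $\Phi\subset U(1)$ and $A$ is a similarity of ratio $s$.
\end{proof}

From now on, $|x-y|$ stands for the Carnot--Carath\'eodory distance, in $\widetilde M$ or in $\h$.

\begin{lemma}\label{lem:qs}
There is a homeomorphism $\eta$ of $[0,\infty)$ such that, for all $m\ge1$ and $x,y,z\in\widetilde M$ with $x\ne z$,
\[
|F^m(x)-F^m(y)|\le\eta\left(\frac{|x-y|}{|x-z|}\right)|F^m(x)-F^m(z)|.
\]
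\end{lemma}

\begin{proof}
The space $\widetilde M$ is proper, geodesic and unbounded. It is Ahlfors $4$-regular. For small radii this holds because $M$ is a closed contact three-manifold, and for large radii because $\Gamma$ has growth of degree $4$.

It also satisfies a weak $(1,1)$-Poincar\'e inequality. For bounded radii, this follows from Jerison's theorem \cite{Je} and compactness. For large radii, we discretise as in \cite{CS}. Fix a ball $D$ with $\Gamma D=\widetilde M$ and a finite symmetric generating set $S$ of $\Gamma$. Let $u_\gamma$ be the mean of a function $u$ on $\gamma D$. The inequality at bounded scales gives a larger ball $D'$ such that
\[
\int_{\gamma D}|u-u_\gamma|+\sum_{\sigma\in S}|u_{\gamma\sigma}-u_\gamma|\le Ce_\gamma,\qquad\text{where }e_\gamma=\int_{\gamma D'}|\nabla_Hu|.
\]
Let $B_r$ be the ball of radius $r$ in $\Gamma$. Writing $\tau\in B_{2r}$ as a word and telescoping, we find
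\[
\sum_{\gamma\in B_r}|u_{\gamma\tau}-u_\gamma|\le2Cr\sum_{\gamma\in B_{3r}}e_\gamma.
\]
Sum over $\tau$ and use the boundedness of $\#B_{2r}/\#B_r$. This gives
\[
\frac1{\#B_r}\sum_{\gamma,\gamma'\in B_r}|u_\gamma-u_{\gamma'}|\le C'r\sum_{\gamma\in B_{3r}}e_\gamma.
\]
Since the balls $\gamma D'$ have bounded overlap, the Poincar\'e inequality follows for large radii.

So $\widetilde M$ is a Loewner space, and it is linearly locally connected \cite{HK}. The homeomorphisms $F^m$ satisfy $\|D_HF^m\|^4\le K^2\lambda_{F^m}^2$, where $\lambda_{F^m}^2$ is the Jacobian. By the quantitative equivalence of the analytic and metric definitions \cite[Theorem 9.8]{HKST}, they are metrically quasiconformal with a constant independent of $m$. Finally, a quasiconformal self-map of an unbounded regular Loewner space which sends bounded sets to bounded sets is quasisymmetric, quantitatively \cite[\S4]{HK}. This applies to $F^m$, since $\widetilde M$ is proper.
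\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Following Shub \cite{Sh}, set $h_m=A^{-m}\circ h_0\circ F^m$. These maps are $\Gamma$-equivariant. By cocompactness, $|h_1-h_0|\le C_0$ on $\widetilde M$, and so $|h_{m+1}-h_m|\le C_0s^{-m}$. Thus $h_m$ converges uniformly to a continuous equivariant map $h:\widetilde M\to\h$, with $h\circ F=A\circ h$.

By the \v Svarc--Milnor lemma, $h_0$ is a quasi-isometry. So there is $C$ such that, for all $m$ and all $x,y,z$,
\begin{align*}
s^m|h_m(x)-h_m(y)|&\le C|F^m(x)-F^m(y)|+C,\\
|F^m(x)-F^m(z)|&\le Cs^m|h_m(x)-h_m(z)|+C.
\end{align*}
Combine these inequalities with Lemma \ref{lem:qs}, divide by $s^m$ and let $m\to\infty$. For $x\ne z$, we obtain
\[
|h(x)-h(y)|\le C^2\,\eta\left(\frac{|x-y|}{|x-z|}\right)|h(x)-h(z)|.
\]
If $h(x)=h(z)$ for some $x\ne z$, then $h$ is constant, which contradicts equivariance. Hence $h$ is a quasisymmetric embedding. It induces an injective map from $M$ to $\Gamma\backslash\h$, which is onto by invariance of domain. This is the required conjugacy.
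\end{proof}

We end with two examples which show how far the contact problem is from the Riemannian one.

\begin{example}
1) For Riemannian metrics, tori and products of spheres carry non-injective uniformly quasiregular maps \cite{AKP}. By Theorem \ref{thm:parity}, there is no such map on the torus $T^{2n+1}$, nor on $S^k\times S^{2n+1-k}$ with $k\le n$ odd, whatever the contact form. In particular, this applies to $S^1\times S^{2n}$ with its spherical CR structure as the quotient of the punctured Heisenberg group by a dilation.

2) Let $M$ be an oriented circle bundle over the two-torus, with non-zero Euler number. It carries no non-injective uniformly quasiregular map for a Riemannian metric \cite{Kl}. For its standard contact form, it carries the coverings of Corollary \ref{cor:nil}. By Theorem \ref{thm:rigid}, every non-injective uniformly quasiregular map of $M$ is unbranched. Its degree is a perfect square, since it equals $(\det L)^2$, where $L$ is the integer matrix by which the map acts on $H_1(M;\Z)$ modulo torsion.
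\end{example}

\end{document}
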